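# Twisted signatures and a sharper nullity term for the splitting number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Cimasoni–Conway–Zacharova signature bound on the splitting number of a link in two ways. First, we extend it from characters to non-abelian unitary representations of the groups of the components. The new bound is sharp on links with arbitrarily large splitting number that are slice, have unlinking number one, and have the signatures and Alexander module of the unlink. Second, for a dense set of characters we improve the nullity term of the original inequality. This determines the splitting number of the untwisted 2-cable of every torus knot $T(2,2k+1)$, where the original bound is not sharp.

## 1. Introduction

A *colored link* is an oriented link $L=L_1\cup\dots\cup L_\mu\subset S^3$ partitioned into $\mu\ge2$ nonempty sublinks. The main case is that each $L_i$ is a knot. The link is *split* if the $L_i$ lie in disjoint balls. A crossing change is *mixed* if it involves two different colors. The *splitting number* $\operatorname{sp}(L)$ is the least number of mixed crossing changes that make $L$ split. We write $X_L$ for the exterior of $L$, and we work in the smooth category.

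### Previous results

Let $\sigma_L$ and $\eta_L$ be the multivariable signature and nullity of Cimasoni and Florens [CF], defined on $\mathbb T^\mu_*=(S^1\setminus\{1\})^\mu$. Cimasoni, Conway and Zacharova [CCZ, Theorem 3.1] proved that
$$
\Big|\sigma_L(\omega)-\sum_i\sigma_{L_i}(\omega_i)\Big|+\Big|\mu-1-\eta_L(\omega)+\sum_i\eta_{L_i}(\omega_i)\Big|\le \operatorname{sp}(L). \tag{1}
$$

Let $\mathbb T^\mu_!\subset\mathbb T^\mu_*$ consist of the points that are not zeros of any $p\in\mathbb Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ with $p(1,\dots,1)=\pm1$. This set is dense and contains $(-1,\dots,-1)$. For $\omega\in\mathbb T^\mu_!$, Conway, Nagel and Toffoli [CNT, Theorem 1.2] extended (1) to general cobordisms. Applied to a splitting sequence, their inequality gives (1) again. To my knowledge, (1) is still the best general signature inequality for $\operatorname{sp}$.

The other lower bounds I know of fall into three groups:

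* bounds from linking numbers and Alexander modules [CFP, BFP];
* four-dimensional bounds, from covering links [CFP], Heegaard Floer homology [BG], the four-genus [Liv] and slice-torus invariants [CC];
* the bound from the Batson–Seed spectral sequence [BS].

Livingston [Liv] noted that a slice link can have splitting number 2, which no concordance invariant can detect.

### New results

Mixed crossing changes preserve each group $G_i=\pi_1(S^3\setminus L_i)$. Inequality (1) uses only abelian quotients of these groups. We use the groups themselves.

An *admissible system* $\alpha$ consists of representations $\alpha_i\colon G_i\to U(d_i)$ under which no meridian has eigenvalue 1. Any unitary representation satisfies this condition after multiplication by a suitable character. Let $E_i$ be the flat bundle of $\alpha_i$. Let $E=E_1\otimes\dots\otimes E_\mu$, a bundle on $X_L$ of rank $d=\prod d_i$. Put
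$$
\eta_L(\alpha)=\frac1d\dim H_1(X_L;E),\qquad
\eta^0_L(\alpha)=\mu-1+\sum_i\frac1{d_i}\dim H_1(X_{L_i};E_i).
$$

Choose any sequence of mixed crossing changes from a split link to $L$. Let $W\subset S^3\times I$ be the exterior of its trace. The bundle $E$ extends naturally over $W$, and we put
$$
\delta_L(\alpha)=\frac1d\operatorname{sign}(W;E).
$$
We identify $\omega\in\mathbb T^\mu_*$ with the system that sends each meridian of $L_i$ to $\omega_i\in U(1)$.

**Theorem A.** *For every admissible system $\alpha$, the number $\delta_L(\alpha)$ is independent of the sequence, and*
$$
|\delta_L(\alpha)|+|\eta^0_L(\alpha)-\eta_L(\alpha)|\le\operatorname{sp}(L). \tag{2}
$$
*For $\alpha=\omega$ we have $\delta_L(\omega)=\sigma_L(\omega)-\sum_i\sigma_{L_i}(\omega_i)$, and (2) is exactly (1).*

The next result improves (1) for characters. Form a graph whose vertices are the components of $L$. Join two components of different colors if they form a non-split two-component link. Let $c$ be the number of connected components of this graph.

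**Theorem B.** *For $\omega\in\mathbb T^\mu_!$,*
$$
|\delta_L(\omega)|+\eta_L(\omega)+\eta_L^0(\omega)-2\min\{\eta_L(\omega),\,\eta^0_L(\omega),\,c-1\}\le\operatorname{sp}(L). \tag{3}
$$
*If each $L_i$ is a knot, this reads*
$$
\Big|\sigma_L(\omega)-\sum_i\sigma_{L_i}(\omega_i)\Big|+(\mu-c)+|c-1-\eta_L(\omega)|\le \operatorname{sp}(L). \tag{4}
$$

Deleting $c-1$ from the minimum in (3) gives (1). When the $L_i$ are knots and $c=1$, the old term $|\mu-1-\eta_L|$ is replaced by $\mu-1+\eta_L$. This applies to every non-split two-component link. Section 4 gives examples where (4) is sharp and (1) is not sharp at any $\omega$.

The gain in Theorem A is unbounded, and this happens in every concordance class.

**Theorem C.** *Let $L$ be any colored link, and let $s\ge\operatorname{sp}(L)$ with $s\equiv\operatorname{sp}(L)\pmod 2$. There is a colored link $L'$ such that:*

* **(a)** *$\operatorname{sp}(L')=s$, and (2) is an equality for $L'$ and some admissible system with finite image;*
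* **(b)** *$L'$ has the same multivariable signature, nullity and Alexander module as $L$, and the same holds for each pair $L_i'$, $L_i$;*
* **(c)** *$L'$ is smoothly concordant to $L$;*
* **(d)** *one crossing change of a component with itself turns $L'$ into $L$.*

Take $L$ to be the two-component unlink. For each $n\ge1$ we get a slice link with unlinking number one, for which (2) gives the exact splitting number $2n$. For this link, (1) gives $0$. So does every lower bound that depends only on the concordance class, or only on the invariants in (b). I have not computed the Batson–Seed bound for these links.

If every $L_i$ is an unknot, Theorem A gives nothing beyond (1). Theorem B does not need knotted components.

Finally, we settle the example $C(4,3,1,3)$ left open at the end of [CCZ]. This uses a theorem of Nagel and Owens and is independent of Theorems A–C.

**Proposition D.** *For $n\ge2$, the two-bridge link $C(4,2n-1,1,3)$ has splitting number $4$.*

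The four-dimensional treatment of signatures below follows Viro [V] and [CNT], who deal with characters.

## 2. The invariant $\delta_L$

Homology has coefficients in $E$ unless stated otherwise, and $V$ denotes the fiber of $E$. Since $E$ is unitary, homology and cohomology have the same dimension in each degree. A compact oriented 4-manifold carrying $E$ has a Hermitian intersection form on $H_2$, possibly degenerate. Its signature is zero if the manifold is the boundary of a 5-manifold over which the flat bundle extends.

A *motion* is a collection of isotopies $L_i(t)$, $t\in I$, one for each color, with the following properties. They are stationary near $t=0$ and $t=1$, where they form colored links. Their traces $F_i\subset S^3\times I$ are pairwise transverse and have no triple points.

A sequence of mixed crossing changes is a motion. By isotopy extension, the complement of a single $F_i$ is $(S^3\setminus L_i)\times I$, so $E_i$ extends over it. Hence $E=\bigotimes E_i$ extends over the exterior $W$ of $\bigcup F_i$.

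**Lemma 1.** *Let $F_1,\dots,F_\mu$ be properly embedded codimension-two submanifolds of a compact manifold $M$, pairwise transverse and without triple points. Let $E_i$ be a flat unitary bundle on $M\setminus F_i$ whose meridional holonomies do not have eigenvalue 1. Then the frontier of a regular neighborhood of $\bigcup F_i$ is acyclic with coefficients in $\bigotimes E_i$.*

We call this frontier the *lateral boundary* of the exterior.

*Proof.* The frontier is a union of circle bundles $P_i$ whose fibers are meridians of the $F_i$. Each $P_i\cap P_j$ is a torus bundle over $F_i\cap F_j$, and is also fibered by meridians of $F_i$. There are no triple intersections.

A meridian of $F_i$ has trivial holonomy in $E_j$ for $j\ne i$. So its holonomy in the tensor product has no eigenvalue 1, and it is an acyclic circle. By the Leray–Serre spectral sequence, all $P_i$ and $P_i\cap P_j$ are acyclic. Now apply Mayer–Vietoris. ∎

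In particular, $\partial X_L$ is acyclic. We need the following case of Novikov–Wall additivity.

**Lemma 2.** *Let $M=M_1\cup_XM_2$ be a compact oriented 4-manifold, cut along a 3-manifold $X$ whose boundary is empty or acyclic. Then $\operatorname{sign}(M;E)=\operatorname{sign}(M_1;E)+\operatorname{sign}(M_2;E)$.*

*Proof.* The image $A$ of $H_2(X)$ in $H_2(M)$ is isotropic. Let $\partial\colon H_2(M)\to H_1(X)$ be the Mayer–Vietoris map. For $x\in H_2(M)$ and $y\in H_2(X)$, the product $x\cdot y$ is, up to sign, the intersection of $\partial x$ with $y$ in $X$.

The pairing of $H_1(X)$ with $H_2(X)$ is nonsingular because $\partial X$ is acyclic. Hence $A^\perp=\ker\partial$, which is the image of $H_2(M_1)\oplus H_2(M_2)$. Restricting a Hermitian form to the orthogonal complement of an isotropic subspace preserves its signature. ∎

**Lemma 3.** *If a motion begins and ends at split links, then $\operatorname{sign}(W;E)=0$.*

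*Proof.* After appending an ambient isotopy, we may assume that $L_i(0)$ and $L_i(1)$ lie in the interior of the same ball $B_i$, with the $B_i$ disjoint.

The isotopy $L_i(t)$ misses some point $p_i\notin B_i$. Shrink $S^3\setminus p_i$ into $B_i$ through embeddings $h_{i,u}$, $u\in I$, starting at the inclusion and fixing $L_i(0)\cup L_i(1)$. The two-parameter family of links $h_{i,u}(L_i(t))$ has a three-dimensional trace $\mathcal F_i\subset S^3\times I^2$. The complement of $\mathcal F_i$ is a fiber bundle over $I^2$, so $E_i$ extends over it.

Over the side $u=0$ of the square we have the given motion. Over the other three sides the $\mathcal F_i$ are disjoint. Move each $\mathcal F_i$, together with $E_i$, by a small ambient isotopy rel boundary into general position. There are then no triple points, because the ambient dimension is five.

Let $U$ be the exterior of $\bigcup\mathcal F_i$. The bundle $E$ is defined on $U$, so $\operatorname{sign}(\partial U;E)=0$. The part of $\partial U$ lying in $S^3\times\partial I^2$ is the union of $W$ and a product $X\times I$, glued along two link exteriors. The rest of $\partial U$ is the lateral boundary. The product has zero intersection form, and the lateral boundary is acyclic by Lemma 1. Two applications of Lemma 2 give the result. ∎

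Let $W$ and $W'$ come from two motions from split links to $L$. Then $W\cup_{X_L}-W'$ comes from a motion between split links. Lemmas 2 and 3 give $\operatorname{sign}(W;E)=\operatorname{sign}(W';E)$. Thus $\delta_L(\alpha)$ is well defined.

For characters we use two facts, valid for all $\omega\in\mathbb T^\mu_*$ [CNT, Proposition 1.1 and §3].

* The Cimasoni–Florens nullity equals $\dim H_1(X_L;\mathbb C^\omega)$.
* Suppose the $L_i$ bound embedded surfaces in $B^4$ that meet each other in transverse double points. Then $\sigma_L(\omega)$ is the $\omega$-twisted signature of their exterior.

Choose such surfaces for the split link and glue on the trace of a motion to $L$. The split link has signature $\sum_i\sigma_{L_i}(\omega_i)$ [CCZ, Proposition 2.2]. Lemma 2 gives $\sigma_L(\omega)=\sum_i\sigma_{L_i}(\omega_i)+\delta_L(\omega)$. This proves the last sentence of Theorem A.

## 3. The rank formula and the proof of Theorem A

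Suppose that $s$ mixed crossing changes turn a split link $L^0$ into $L$. As usual, we may perform them simultaneously in disjoint balls, keeping the link fixed elsewhere. Let $W$ be the exterior of the trace, with ends $X_0=X_{L^0}$ and $X_1=X_L$. Let $Q$ be its intersection form, and put
$$
b=\frac1d\dim H_1(W).
$$
We omit $\alpha$ from the notation.

**Lemma 4.**

1. *Up to homotopy, $W$ is obtained from either end by attaching one 2-cell for each crossing change, along the commutator of the meridians of the two strands.*
2. *$\dim H_1(X_0)=d\,\eta^0_L$.*
3. *We have $b\le\min\{\eta_L,\eta_L^0\}$ and*
$$
\frac1d\operatorname{rank}Q=s-\eta_L-\eta^0_L+2b. \tag{5}
$$

*Proof.* (1) Let $B$ be one of the balls. The trace in $B\times I$ is a standard pair of transverse discs in a 4-ball. Its exterior $W_B$ is homotopy equivalent to a torus. At either end, the tangle exterior in $B$ is a handlebody whose group is free on two meridians $x,y$. These map to a basis of $\pi_1(W_B)=\mathbb Z^2$.

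Hence any disc in $W_B$ bounded by $[x,y]$ defines a homotopy equivalence from the handlebody with a 2-cell attached to $W_B$. Indeed, both spaces are aspherical and the map is an isomorphism on $\pi_1$. Outside the balls, $W$ is a product.

(2) We have $\pi_1(X_0)=G_1*\dots*G_\mu$, and $G_i$ acts on $V$ by $d/d_i$ copies of $\alpha_i$. For a group acting with no invariant vectors, $\dim Z^1=d+\dim H^1$. The cocycle space of a free product is the direct sum of the cocycle spaces of the factors. The formula follows.

(3) By part 1, both maps $H_1(X_j)\to H_1(W)$ are onto. This gives the bound on $b$.

Also by part 1, $W$ is homotopy equivalent to a 2-complex of Euler characteristic $s$. Since $H_0(W)=0$, duality gives
$$
\dim H_2(W,\partial W)=\dim H_2(W)=d(s+b),\qquad H_1(W,\partial W)\cong H^3(W)=0 .
$$
By Lemma 1, $H_1(\partial W)=H_1(X_0)\oplus H_1(X_1)$. The rank of $Q$ is the rank of the first map in the exact sequence
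$$
H_2(W)\to H_2(W,\partial W)\to H_1(\partial W)\to H_1(W)\to0 .
$$
Counting dimensions gives (5). ∎

Since $|\operatorname{sign}Q|\le\operatorname{rank}Q$, we obtain
$$
|\delta_L|+\eta_L+\eta^0_L-2b\le s. \tag{6}
$$
Taking $s=\operatorname{sp}(L)$ and using $b\le\min\{\eta_L,\eta^0_L\}$ gives (2). This completes the proof of Theorem A. ∎

## 4. The sharper nullity term

### Proof of Theorem B

By (6), it suffices to show that $b\le c-1$ when $\omega\in\mathbb T^\mu_!$. We use a determinant argument of the kind found in [CNT, §2.4].

Choose a diagram of $L$ in which all $s$ crossing changes are visible, and suppose it has $n$ arcs. By Lemma 4, $\pi_1(W)$ has the Wirtinger presentation with one more relation at each changed crossing. This relation says that the meridians of the over-arc and an under-arc commute.

Let $x_a$ be the meridian of the arc $a$, and let $\omega_a\neq1$ be its image under the character. Write a 1-cocycle as $x_a\mapsto(1-\omega_a)z_a$. In the corresponding affine action on $\mathbb C$, the element $x_a$ is the rotation by $\omega_a$ about the point $z_a$.

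A Wirtinger relation $x_{a'}=x_ox_ax_o^{-1}$ becomes
$$
z_{a'}=\omega_oz_a+(1-\omega_o)z_o .
$$
Two nontrivial rotations commute exactly when their centers agree. So each extra relation becomes
$$
z_a=z_o .
$$
Thus the cocycle space is the kernel of $M(\omega)$, where $M(t)$ is the evident matrix over $\mathbb Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$.

The matrix $M(1,\dots,1)$ is the oriented incidence matrix of a graph on the $n$ arcs. Its edges join consecutive arcs of a component, and join the two strands at each changed crossing. Let $c'$ be the number of components of this graph.

If two link components of different colors form a non-split link, then some crossing between them must be changed. Therefore $c'\le c$.

A spanning forest gives a minor of $M(t)$ of size $n-c'$ whose value at $(1,\dots,1)$ is $\pm1$. Since $\omega\in\mathbb T^\mu_!$, this minor is nonzero at $\omega$. So the cocycle space has dimension at most $c'$. The coboundaries form a one-dimensional subspace, and hence $b\le c-1$. This proves (3).

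If $L_i$ is a knot, the same argument applied to its Wirtinger presentation gives $\eta_{L_i}(\omega_i)=0$. So if all the $L_i$ are knots, then $\eta^0_L=\mu-1\ge c-1$, and (3) becomes (4). ∎

### Untwisted cables

**Corollary 5.** *Let $L$ consist of a nontrivial knot $K$ and its zero-framed parallel. Then*
$$\operatorname{sp}(L)\ge2|\sigma_K(-1)|+2.$$
*If $K=T(2,2k+1)$ with $k\geq 1$, then $\operatorname{sp}(L)=4k+2$, while the left side of (1) is at most $4k$ for all $\omega$.*

*Proof.* Orient the two components in parallel. With the convention $\sigma_K(1)=\eta_K(1)=0$, we claim that
$$
\sigma_L(\omega_1,\omega_2)=\sigma_K(\omega_1\omega_2),\qquad \eta_L(\omega_1,\omega_2)=1+\eta_K(\omega_1\omega_2). \tag{7}
$$

Use two parallel Seifert surfaces as a C-complex. It has two connected components, so $\eta_L$ is one more than the nullity of the associated Hermitian matrix [CF]. Let $A$ be a Seifert matrix of $K$, and put $S=A+A^T$ and $R=A-A^T$. Write $\omega_j=e^{i\theta_j}$ and $x_j=\cot(\theta_j/2)$. Up to a positive factor, the Hermitian matrix is
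$$
\begin{pmatrix}S+ix_1R&S+R\\S-R&S+ix_2R\end{pmatrix},
\quad\text{which is congruent to}\quad
\begin{pmatrix}S+ix_1R&(ix_1-1)R\\(ix_1+1)R&i(x_1+x_2)R\end{pmatrix}.
$$

The form $iR$ is nonsingular and has signature zero. If $\omega_1\omega_2=1$, then $x_1+x_2=0$, so the whole matrix is nonsingular with signature zero. Otherwise, the Schur complement of the lower right block is
$$
S+i\,\frac{x_1x_2-1}{x_1+x_2}\,R=S+i\cot\Big(\frac{\theta_1+\theta_2}2\Big)R .
$$
This is a positive multiple of the Levine–Tristram matrix of $K$ at $\omega_1\omega_2$, which proves (7).

The link $L$ is non-split, because the longitude of $K$ is nontrivial in the knot group. So $c=1$, and (4) at $(-1,-1)$ gives the stated lower bound.

Now let $K=T(2,2k+1)$. Double the standard diagram and add $2k+1$ full twists to correct the framing. In this diagram $L_1$ passes over $L_2$ exactly $4k+2$ times, and changing those crossings splits $L$. Since $|\sigma_K(-1)|=2k$, we get $\operatorname{sp}(L)=4k+2$.

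Finally, put $f_\pm=\sigma_K\pm\eta_K$. For the positive torus knot, both functions take values in $[-2k,0]$. By (7), the left side of (1) is
$$
\max_\pm|f_\pm(\omega_1\omega_2)-f_\pm(\omega_1)-f_\pm(\omega_2)|\le4k. \qquad ∎
$$

## 5. Proof of Theorem C

We tie a local knot into $L$, and then twist along circles that abelian invariants cannot detect. The twisting makes the intersection form of a given splitting sequence semidefinite, of the largest possible rank.

### Step 1. Sites

A *site* for a link is a ball $D^2\times[-1,1]$ that meets the link in one of two tangles.

* In a *clasp site*, an arc with both ends on the top is hooked once around an arc with both ends on the bottom.
* In a *band site*, there are two oppositely oriented vertical segments.

To *open* a site is to replace its tangle by two short trivial arcs, one near the top and one near the bottom. The opened link misses the *slices* $D^2\times\{t\}$, $|t|\le\frac12$. The *equator* $\partial D^2\times\{0\}$ has linking number zero with every component.

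Every crossing change is the opening of a clasp site. The equator of a clasp site is the commutator of two meridians that freely generate the tangle group. Every oriented band move is the opening of a band site.

Let $J$ be the Kinoshita–Terasaka knot $11n42$. It is hyperbolic and ribbon, has unknotting number one, and has Alexander polynomial 1 [KT, KI]. Choose disjoint sites for $J$ as follows: $r$ band sites whose opening gives the $(r+1)$-component unlink, and one clasp site $B''$ whose opening gives the unknot. They can be made disjoint because sites are neighborhoods of arcs. Let $G_J$ be the group of $J$.

**Claim.** *For one of the band sites $B'$, some conjugate $u\in G_J$ of its equator does not commute with some conjugate $v$ of the equator of $B''$.*

*Proof.* Killing the equators of all the band sites gives the group of the ribbon disc exterior. The longitude is trivial in that group and nontrivial in $G_J$. So some band site $B'$ has equator $u\ne1$. Since $J$ is hyperbolic, the centralizer of $u$ is abelian.

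By the local argument in Lemma 4(1), killing the equator of $B''$ gives a quotient of the unknot group. So the conjugates of this equator generate the commutator subgroup of $G_J$. That subgroup is nontrivial, and it is perfect because the Alexander polynomial is 1. It is therefore not contained in the centralizer of $u$. ∎

Add cancelling pairs of crossing changes to a minimal splitting sequence of $L$, so that it has length $s$. Represent it by disjoint clasp sites $B_1,\dots,B_s$. Tie $J$, with its sites, into a component of $L_1$, inside a small ball away from the $B_j$. Call the resulting link $\hat L$.

Opening the $B_j$ turns $\hat L$ into a split link $L^0$. Let $W$, $X_0$, $X_1$, $Q$ and $b$ be as in Section 3, for this motion from $L^0$ to $\hat L$.

### Step 2. The representation

The group $G_J$ embeds in $G=\pi_1(S^3\setminus\hat L_1)$, so $g=[u,v]$ is nontrivial in $G$. Link groups are residually finite [H]. Hence there is an irreducible unitary representation $\alpha_1$ of $G$ on a space $V$, with finite image and with $\alpha_1(g)\ne1$.

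Multiply $\alpha_1$ by a character of finite order so that no meridian has eigenvalue 1. This does not change $\alpha_1(g)$. For $i\ge2$, let $\alpha_i$ send every meridian to $-1$. We have defined an admissible system $\alpha$ for $\hat L$.

As $h$ runs over the conjugates of $g$, the images of $1-\alpha_1(h)$ span a nonzero invariant subspace of $V$. By irreducibility, there are conjugates $g_1,\dots,g_n$ of $g$ such that
$$
\sum_{l=1}^n\operatorname{im}\big(1-\alpha_1(g_l)\big)=V. \tag{8}
$$
Replacing $g_l$ by its inverse does not change its summand.

### Step 3. The surgery curves

Let $Y$ be the complement of $\hat L$ and of all the sites. Each site contains a rational tangle, so $\pi_1(Y)\to G$ is onto. Extend all slices by thin collars, so that their boundaries lie in $Y$. Fix a path from the base point to the equator of each $B_j$. We use it to base the nearby slices as well.

We use the standard construction of capped gropes; compare [CT]. Let $R_1,R_2$ be disjoint oriented surfaces, each with one boundary circle. Choose an arc that joins the two circles and otherwise misses the surfaces. Stretch $R_2$ along the arc until the circles cross at one point. Then plumb two thin annuli that have these circles as cores and are perpendicular to $R_1$ and $R_2$. The result is a once-punctured torus $[R_1,R_2]$. The surfaces $R_1$ and $R_2$ are attached to it from opposite sides, along a symplectic basis.

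For each pair $(j,l)$ with $j\le s$ and $l\le n$, take new slices $D$ of $B_j$, $C'$ of $B'$ and $C''$ of $B''$. Form
$$
T'=[C',C''],\qquad T=[D,T'].
$$
Choose the first arc so that the two cores of $T'$ represent $u^{\pm1}$ and $v^{\pm1}$. Then $\partial T'$ is conjugate to $g^{\pm1}$. Choose the second arc so that $\partial T'$, based at $D$, represents $g_l^{\pm1}$.

These choices are possible because $\pi_1(Y)\to G$ is onto. By general position of the arcs, the configurations for different pairs $(j,l)$ can be made disjoint. Both $T$ and $T'$ lie in $Y$.

The circle $\partial T$ bounds three embedded discs in $S^3$.

* Compressing $T$ along $D$ gives a disc $\Delta$. It lies in $Y$, apart from two oppositely oriented slices of $B_j$. A path in $\Delta$ from one slice to the other follows $\partial T'$.
* Compressing $T'$ along $C'$, and then $T$ along the resulting disc, gives a disc $\Delta'$. It lies in $Y$, apart from slices of $B'$.
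* Using $C''$ in the same way gives a disc $\Delta''$. It lies in $Y$, apart from slices of $B''$.

Let $\gamma$ consist of $N$ zero-framed parallel copies of each circle $\partial T$, where $N$ will be chosen in Step 6. Its components bound disjoint parallel copies of the surfaces $T$. They also bound disjoint discs of any one of the three kinds. In particular $\gamma$ is an unlink, so $(-1)$-surgery on all its components gives $S^3$. Define $L'$ to be the image of $\hat L$.

### Step 4. Parts (c) and (d), and the upper bound

Since $\gamma\subset Y$, the surgery commutes with opening sites. It does not change a link that misses a family of disjoint discs bounded by $\gamma$.

Open the $B_j$ and use the discs $\Delta$. This shows that $s$ mixed crossing changes turn $L'$ into $L^0$. Hence $\operatorname{sp}(L')\le s$, and $L_i'$ is isotopic to $\hat L_i$.

Open the $r$ band sites and use the discs $\Delta'$. This shows that $r$ band moves on one component turn $L'$ into the split union of $L$ and an $r$-component unlink. Capping off the unlink gives a concordance, which proves (c).

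Open $B''$ and use the discs $\Delta''$. This shows that one self-crossing change turns $L'$ into $L$, which proves (d).

### Step 5. The new intersection form

In this step we allow any admissible system on $\hat L$. Transport it through $L^0$ to $L'$. Let $W'$ be the exterior of the trace of the $s$ crossing changes from $L^0$ to $L'$, and let $Q'$ be its intersection form.

Let $\gamma_1,\dots,\gamma_m$ be the components of $\gamma$. Let $\Delta_k$ be the disc of the first kind bounded by $\gamma_k$. Choose a time $\varepsilon$ before the crossing changes begin, and put
$$
\hat\Delta_k=(\Delta_k\times\{\varepsilon\})\cup(\gamma_k\times[\varepsilon,1])\subset W .
$$
Attach $(-1)$-framed 2-handles to $W$ along $\gamma\times\{1\}$, and call the result $Z$. The discs $\hat\Delta_k$ and the cores of the handles form disjoint spheres $\Sigma_k$ of square $-1$.

The motion is stationary near $\gamma$. So we may instead attach the handles just after time $\varepsilon$, when $\gamma$ is an unlink split from $L^0$. Therefore
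$$
Z\cong W'\mathbin{\#}m\,\overline{\mathbb{CP}}{}^2
$$
relative to $X_0$, and the $\Sigma_k$ are the exceptional spheres.

It follows that $\pi_1(W)\cong\pi_1(Z)\cong\pi_1(W')$. The coefficient systems agree, because $\pi_1(X_0)$ maps onto these groups. In particular, $W$ and $W'$ have the same value of $b$.

The exact sequence of $(Z,W)$ gives
$$H_2(Z)=H_2(W)\oplus\bigoplus_k(\Sigma_k\otimes V).$$
The space $H_2(W')$ is the orthogonal complement of the spheres. So orthogonal projection identifies $H_2(W)$ with $H_2(W')$.

Define $\phi_k\colon H_2(W)\to V$ by $\langle\phi_k(x),w\rangle=x\cdot(\hat\Delta_k\otimes w)$. The projection sends $x$ to $x+\sum_k\Sigma_k\otimes\phi_k(x)$. Hence
$$
Q'(x,x)=Q(x,x)+\sum_{k=1}^m\|\phi_k(x)\|^2=Q(x,x)+N\,P(x,x). \tag{9}
$$
Here $P$ is the corresponding sum with one term for each pair $(j,l)$. It is positive semidefinite and does not depend on $N$.

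It remains to find the classes of the discs $\hat\Delta_k$. Replacing $X_1$ by $X_1\cup(Y\times I)$ does not change the relative homology of $W$. By the proof of Lemma 4(1), a slice $D_j$ of $B_j$ at time $\varepsilon$ serves as the $j$-th 2-cell. Thus
$$
H_2(W,X_1)=\bigoplus_{j=1}^s D_j\otimes V .
$$
Suppose $\Delta_k$ belongs to the pair $(j,l)$. Only its two slices contribute to its relative class. They have opposite orientations and are joined by a path representing $g_l^{\pm1}$. This loop bounds $T'$, so every character is trivial on it. For the system $\alpha$ of Step 2 we get
$$
[\hat\Delta_k\otimes w]=\pm\,D_j\otimes\big(1-\alpha_1(g_l)^{\pm1}\big)w . \tag{10}
$$
For a system of characters, the same computation gives $[\hat\Delta_k\otimes w]=0$.

### Step 6. Part (a)

Use the system $\alpha$ of Step 2. By (8) and (10), the classes $[\hat\Delta_k\otimes w]$ span $H_2(W,X_1)$. The lateral boundary of $W$ is acyclic, so Poincaré–Lefschetz duality pairs this space nonsingularly with $H_2(W,X_0)$. Therefore
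$$
\ker P=\ker\big(H_2(W)\to H_2(W,X_0)\big)=\operatorname{im}\big(H_2(X_0)\to H_2(W)\big).
$$
These classes come from the boundary, so they lie in the radical of $Q$.

Thus $Q$ and $P$ both descend to $H_2(W)/\ker P$, where $P$ is positive definite. Choose $N$ so large that $Q+NP$ is positive definite on this quotient. Then
$$
\operatorname{sign}Q'=\operatorname{rank}Q'=\operatorname{rank}\big(H_2(W)\to H_2(W,X_0)\big).
$$

Write $\eta^0=\eta^0_{\hat L}=\eta^0_{L'}$. By Lemma 4, the last three spaces in the exact sequence
$$
H_2(W)\to H_2(W,X_0)\to H_1(X_0)\to H_1(W)\to0
$$
have dimensions $ds$, $d\eta^0$ and $db$. So
$$
\delta_{L'}=\frac1d\operatorname{rank}Q'=s-\eta^0+b .
$$
Comparing this with (5) for $W'$ gives $\eta_{L'}=b$. Since $b\le\eta^0$,
$$
|\delta_{L'}|+|\eta^0-\eta_{L'}|=s .
$$
Theorem A and Step 4 now give (a).

### Step 7. Part (b)

The knot $J$ has trivial Alexander module, so its signature and nullity functions vanish. Tying it into a link therefore changes none of the invariants in (b). Since $L'_i$ is isotopic to $\hat L_i$, it remains only to compare $L'$ with $\hat L$.

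For $\omega\in\mathbb T^\mu_*$, all the maps $\phi_k$ vanish by Step 5. So $Q'\cong Q$ by (9), and $\delta_{L'}(\omega)=\delta_{\hat L}(\omega)$. Theorem A gives $\sigma_{L'}(\omega)=\sigma_{\hat L}(\omega)$. The ranks of the two forms and the values of $b$ also agree, so (5) gives $\eta_{L'}(\omega)=\eta_{\hat L}(\omega)$.

For the Alexander module, let $X^-$ be the exterior of $\hat L\cup\gamma$. Let $\widetilde X^-$ be its $\mathbb Z^\mu$-cover defined by linking numbers with the $\hat L_i$. Write $m_k$ and $\lambda_k$ for the meridian and longitude of $\gamma_k$.

Each surface $T$ lifts to $\widetilde X^-$, because its homology is generated by an equator and by $\partial T'$. Hence every lift of $\lambda_k$ is null-homologous in $\widetilde X^-$. The Alexander module of $\hat L$ is the quotient of $H_1(\widetilde X^-;\mathbb Z)$ by the lifts of the $m_k$. That of $L'$ is the quotient by the lifts of the $m_k-\lambda_k$. These quotients coincide, which completes the proof of Theorem C. ∎

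**Remark.** If $\pi_1(S^3\setminus L_1)$ is already non-abelian, one can omit $J$. Take any two non-commuting elements $u,v$, and let each $T'$ be a thin punctured torus in $Y$ with these cores. The same proof gives (a) and (b), with $L_i'$ isotopic to $L_i$ for all $i$. So (2) beats (1) by arbitrary amounts for any prescribed component knots, provided at least one is nontrivial.

## 6. Proof of Proposition D

We use the following special case of [NO, Corollary 3], which rests on Donaldson's theorem.

> Let $L$ be an oriented non-split alternating two-component link with signature $-1$. Suppose that changing one positive and one negative crossing turns $L$ into the unlink. Let $\Lambda$ be the positive definite Goeritz lattice of an alternating diagram of $L$, and let $m$ be its rank. Then $\Lambda$ embeds in $\mathbb Z^{m+3}$ so that its orthogonal complement contains two orthogonal vectors of square 2 that span a primitive sublattice.

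The link $L=C(4,2n-1,1,3)$ has fraction $32n/(8n-1)$, so it equals $C(4,2n,-4)$. The latter diagram has eight mixed crossings, four of each sign. Hence the linking number is zero and $\operatorname{sp}(L)\le4$. Since $L$ is non-split, $\operatorname{sp}(L)$ is 2 or 4.

Suppose it is 2. The two crossing changes have opposite signs. They produce the unlink, because both components are unknotted.

After mirroring if necessary, the symmetrized Seifert form of $L$ is the linear lattice with weights $(4,-2n,-4)$. Its leading minors are $4$, $-8n-1$ and $32n$, so its signature is $-1$. The double branched cover of $L$ bounds the corresponding plumbing. In terms of negative continued fractions,
$$
[4,-2n,-4]^-=\frac{32n}{8n-1}=[5,\underbrace{2,\dots,2}_{2n-2},3,2,2]^- .
$$
So the positive definite Goeritz lattice $\Lambda$ is the linear lattice with the weights on the right. It has rank $2n+2$. By the quoted result it embeds in $\mathbb Z^{2n+5}$, with two vectors of square 2 in its complement.

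These two vectors are orthogonal and span a primitive sublattice, so their supports are disjoint. We may take them to be $e_1-e_2$ and $e_3-e_4$.

Consider a vector of square 2 that is orthogonal to both and involves one of $e_1,\dots,e_4$. It must be $\pm(e_1+e_2)$ or $\pm(e_3+e_4)$, so it pairs evenly with all of $\Lambda$. But every vertex of $\Lambda$ pairs to $\pm1$ with a neighbor. Hence all the vertices of weight 2 lie in the remaining $\mathbb Z^{2n+1}$.

These vertices form two mutually orthogonal chains, of lengths $2n-2\ge2$ and $2$. Up to signs and a permutation of coordinates, a chain of $k\ne3$ vectors of square 2 has the form $e_1-e_2,\dots,e_k-e_{k+1}$. If $k\ge2$, any vector of square 2 orthogonal to this chain uses none of these $k+1$ coordinates. So the two chains need $(2n-1)+3=2n+2$ coordinates, and only $2n+1$ are available. This contradiction shows that $\operatorname{sp}(L)=4$. ∎
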